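\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Sandpile Group of an Irregular Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine decomposed the sandpile group of a wired regular tree into cyclic groups, and showed that the splitting behind his formula can fail for other trees. We find the full decomposition for every spherically symmetric wired tree, with arbitrary branching numbers and at all primes. It is read off from a walk on base-$p$ digit strings. For biregular trees this gives a closed formula, while in general the number of distinct cyclic factors can be exponential in the height. The proof starts from a gcd recursion which determines the sandpile group of an arbitrary wired tree. The same recursion answers a question of Reiner and Smith about cones over trees.
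\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a count of spanning trees. Given positive integers $a_1,\ldots,a_n$, let $T=T(a_1,\ldots,a_n)$ be the \emph{spherically symmetric tree} whose leaves are on level $0$, whose root is on level $n$, and in which each vertex on level $k\geq 1$ has $a_k$ children. The \emph{wired tree} $\bar T$ is formed by identifying all the leaves to one vertex, the \emph{sink}, keeping multiple edges, and joining the root to the sink by one more edge. Put
\[ P_k=a_1\cdots a_k,\qquad q_k=1+P_1+\cdots+P_k, \]
with $P_0=q_0=1$ and $q_{-1}=0$, so that
\begin{equation}\label{qrec} q_k=(a_k+1)q_{k-1}-a_kq_{k-2}. \end{equation}
Level $k$ has $N_k=a_{k+1}\cdots a_n$ vertices. Set $N_k=0$ for $k>n$, and $\mu_k=N_k-N_{k+1}$.

\begin{lemma}\label{count}
The number of spanning trees of $\bar T$ is $\prod_{k=1}^n q_k^{\mu_k}$.
\end{lemma}

\begin{proof}
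Apply Gaussian elimination to the reduced Laplacian, from level $1$ upward. The pivots on level $1$ equal $a_1+1=q_1/q_0$. By induction and (\ref{qrec}), those on level $k$ equal $a_k+1-a_kq_{k-2}/q_{k-1}=q_k/q_{k-1}$. By the matrix-tree theorem, the count is $\prod_k (q_k/q_{k-1})^{N_k}$.
\end{proof}

This number is the order of the sandpile group $SP(\bar T)$. Write $\Z_q^\mu$ for the sum of $\mu$ copies of $\Z/q\Z$. The main theorem of Levine \cite{Levine} states that if $a_1=\cdots=a_n\geq 2$, then
\begin{equation}\label{naive} SP(\bar T)\simeq\bigoplus_{k=1}^n \Z_{q_k}^{\mu_k}. \end{equation}
Levine also showed that the tree $T(3,2)$, for which $q_1=4$ and $q_2=10$, has sandpile group $\Z_{40}$. So (\ref{naive}) can fail even when $n=2$. Our main result describes the group for every sequence $a_1,\ldots,a_n$.

Fix a prime $p$, and let $\nu$ be the $p$-adic valuation. A \emph{word} is a finite, possibly empty, string of digits $0,\ldots,p-1$. We regard an integer $q\geq0$ as the infinite string of its base-$p$ digits, least significant first. A \emph{step toward $q$} is the following map $\sigma_q$ on words:
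\begin{quote}
if the word is a prefix of $q$, append the next digit of $q$; otherwise delete its last digit.
\end{quote}
An \emph{arrow} is an ordered pair of words, its \emph{tail} and \emph{head}, one of which is obtained from the other by appending a digit. Exactly one of these two words is the image of the other under $\sigma_q$. The arrow \emph{points at $q$} if the head is the image of the tail. Applying $\sigma_q$ to both words gives another arrow. For $t\geq1$ define
\[ A_0(t)=(0^{t-1},0^t),\qquad A_k(t)=\sigma_{q_{k-1}}^{\,\nu(a_k)}A_{k-1}(t), \]
where $0^t$ is the word with $t$ zeros, and let
\[ S_k=\{t\geq 1 \mid A_k(t)\text{ points at }q_k\}. \]

\begin{theorem}\label{main}
Let $T=T(a_1,\ldots,a_n)$, let $p$ be any prime, and let $t\geq1$. In any decomposition of $SP(\bar T)$ as a direct sum of cyclic groups, the number of summands of order divisible by $p^t$ is
\[ \sum_{\substack{1\leq k\leq n\\ t\in S_k}}\mu_k. \]
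The set $S_k$ has exactly $\nu(q_k)$ elements.
\end{theorem}

These numbers determine the group. If $p$ divides no $a_k$, the arrows never move, $S_k=\{1,\ldots,\nu(q_k)\}$, and we recover the $p$-part of (\ref{naive}). For $T(3,2)$ and $p=2$ we have $q_1=0010\ldots$ and $q_2=0101\ldots$. Here $S_1=\{1,2\}$. One step toward $q_1$ takes $(00,000)$ to $(001,00)$, which points at $q_2$, so $S_2=\{3\}$. Thus the Sylow $2$-subgroup is $\Z_8$, as in Levine's example. That example is the first case of a closed formula for biregular trees.

\begin{theorem}\label{biregular}
Let $a,b\geq2$, and suppose that $a_k=a$ for odd $k$ and $a_k=b$ for even $k$. Then
\begin{equation}\label{biformula}
SP(\bar T)\simeq\bigoplus_{\substack{1\leq k\leq n\\ k\text{ odd}}}
\Big(\Z_{q_kq_{k+1}}^{\mu_{k+1}}\oplus\Z_{q_k}^{\mu_k-\mu_{k+1}}\Big).
\end{equation}
\end{theorem}

When $a=b$, consecutive $q_k$ are coprime and this is Levine's theorem. Both (\ref{naive}) and (\ref{biformula}) involve at most $n$ different cyclic groups. No formula with that feature, or even with polynomially many different cyclic groups, can cover all branching sequences.

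\begin{theorem}\label{exponential}
Let $p$ be an odd prime and $n=2J$. For $1\leq j\leq J$ put
\[ a_{2j-1}=p^{2^{J-j}}-1,\qquad a_{2j}=p^{2^{J-j}}. \]
Then every cyclic decomposition of $SP(\bar T)$ has summands of at least $2^J$ different orders.
\end{theorem}

We deduce Theorem~\ref{main} from a result that needs no symmetry. For any wired tree with sandpile group $K$, and any integer $m\geq1$, Theorem~\ref{general} expresses $|K/mK|$ as a product over the vertices. Its factors are found in a single pass from the leaves to the root, using arithmetic modulo $m$. This determines $K$, although by a recursion rather than a closed formula. Theorem~\ref{split} gives a closed formula outside an explicit set of primes.

The closest earlier work is \cite{Levine}, together with that of Toumpakari \cite{Toumpakari}, who found the order, rank and exponent for a ball in a regular tree. For general trees, Corrales and Valencia \cite{CV} gave generators of the critical ideals indexed by $2$-matchings. Alfaro and Villagr\'an \cite{AV} used these to express the invariant factors of outerplanar graphs through gcds of the corresponding minors. Splitting results under coprimality hypotheses are known for arithmetical structures; see \cite{ADGL} and the work of Lorenzini cited there. Reiner and Smith \cite{RS} and Smith \cite{Smith} computed the sandpile groups of cones over coconut and bi-coconut trees, which have at most two branch vertices.

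Our proofs borrow three ideas. The count in Theorem~\ref{general} is a dual form, modulo $m$, of the two exact sequences in \cite{Levine}. Elimination from the leaves to the root is familiar over a field, as in the algorithms of Duchon (see \cite{EN}) and of Jacobs and Trevisan \cite{JT}; here we must allow zero divisors. The dictionary between words and lattices is the usual description of the Bruhat--Tits tree \cite[Ch.~II]{Serre}.

Section~2 reduces the problem to counting harmonic functions modulo $m$, and section~3 carries out the count on an arbitrary tree. Section~4 proves the three theorems above and decides when (\ref{naive}) holds. Section~5 treats balls in regular and biregular trees. In section~6 we answer Question~2.1 of \cite{RS}.

\section{The Sandpile Group Modulo $m$}

Let $G$ be a finite connected graph with a sink, and let $U$ be the set of its other vertices. The reduced Laplacian $\Delta$ is the $U\times U$ matrix with the degrees on the diagonal, and with $\Delta_{xy}$ equal to minus the number of edges from $x$ to $y$ when $x\neq y$. It is positive definite. The sandpile group \cite{Dhar} is $SP(G)=\Z^U/\Delta\Z^U$.

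In all our examples $U$ induces a tree. So let $U$ be any finite tree with root $r$ and an integer weight $d_x$ at each vertex. Let $\Delta$ have diagonal entries $d_x$, entries $-1$ at adjacent pairs, and zeros elsewhere, and put
\[ K=\Z^U/\Delta\Z^U. \]
To obtain the wired tree of an arbitrary rooted tree $T$, take $U$ to be the non-leaf vertices of $T$, and $d_x$ to be one more than the number of children of $x$ in $T$.

If $K$ is finite, let $\rho(p^t)$ be the number of summands of order divisible by $p^t$ in a cyclic decomposition of $K$.

\begin{lemma}\label{modm}
The number of functions $f:U\to\Z_m$ with $\Delta f=0$ is $|K/mK|$. If $K$ is finite, then
\[ p^{\rho(p^t)}=|K/p^tK|\,\big/\,|K/p^{t-1}K|. \]
\end{lemma}

\begin{proof}
The kernel and cokernel of $\Delta$ acting on the finite group $\Z_m^U$ have the same order, and the cokernel is $K/mK$. The second formula is clear for cyclic groups, and both sides are multiplicative under direct sums.
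\end{proof}

The multiplicity of $\Z_{p^t}$ in the primary decomposition of $K$ is $\rho(p^t)-\rho(p^{t+1})$. Hence the orders $|K/p^tK|$ determine the Sylow $p$-subgroup of $K$.

\section{General Trees}

Fix $m\geq1$, and write $C(x)$ for the set of children of $x$ in $U$. Working toward the root, define integers
\begin{equation}\label{recursion}
\begin{aligned}
L_x&=\lcm\{g_y\mid y\in C(x)\}, & B_x&=d_xL_x-\sum_{y\in C(x)}c_yL_x/g_y,\\
g_x&=\gcd(B_x,\,m/L_x), & c_x&=u_xL_x,
\end{aligned}
\end{equation}
where $u_x$ is any solution of $u_xB_x\equiv g_x \pmod{m/L_x}$. An empty lcm is $1$. By induction $L_x$ and $g_x$ divide $m$.

\begin{theorem}\label{general}
For every weighted tree $U$ and every $m\geq1$,
\[ |K/mK|=\prod_{x\in U}\frac{g_x}{L_x}. \]
\end{theorem}

To interpret (\ref{recursion}), let $U_x$ consist of $x$ and its descendants, and let $\Delta_x$ be the principal submatrix of $\Delta$ on $U_x$. Let $\delta_x$ be the indicator function of $x$. Define a lattice of boundary values
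\[ \Lambda_x=\{(v,w)\in\Z^2\mid f(x)\equiv v\text{ and }\Delta_xf\equiv w\delta_x
\text{ for some }f:U_x\to\Z_m\}. \]

\begin{lemma}\label{lattice}
We have
\[ \Lambda_x=\Z(L_x,B_x)+\Z(0,m/L_x)=\Z(c_x,g_x)+\Z(m/g_x,0). \]
In particular $\Lambda_x$ has index $m$ in $\Z^2$, and its two coordinate projections are $L_x\Z$ and $g_x\Z$.
\end{lemma}

\begin{proof}
Restricting $f$ to the subtrees $U_y$ for $y\in C(x)$, we see that $(v,w)\in\Lambda_x$ if and only if there are integers $v_y$ with
\begin{equation}\label{glue}
(v_y,v)\in\Lambda_y\ \text{ for all }y\in C(x),\qquad w\equiv d_xv-\sum_y v_y\pmod m.
\end{equation}
By induction, a value $v_y$ with $(v_y,v)\in\Lambda_y$ exists exactly when $g_y\mid v$, and it then ranges over $c_yv/g_y+(m/g_y)\Z$. Since $m\Z+\sum_y(m/g_y)\Z=(m/L_x)\Z$, condition (\ref{glue}) says that $L_x\mid v$ and $w\equiv B_xv/L_x\pmod{m/L_x}$. This is the first description.

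The vector $(c_x,g_x)$ lies in $\Lambda_x$ by the choice of $u_x$, and so does
\[ (m/g_x,0)=\frac{m}{L_xg_x}(L_x,B_x)-\frac{B_x}{g_x}(0,m/L_x). \]
Both pairs of vectors have determinant $\pm m$, so they span the same lattice.
\end{proof}

It follows that $L_x$ and $g_x$ do not depend on the choices made in (\ref{recursion}).

\begin{proof}[Proof of Theorem~\ref{general}]
Let $H_x$ be the kernel of $\Delta_x$ on $\Z_m^{U_x}$, and let $H'_x$ be the larger group of functions $f$ such that $\Delta_xf$ vanishes off $x$. By Lemma~\ref{lattice}, the maps $f\mapsto(\Delta_xf)(x)$ and $f\mapsto f(x)$ give exact sequences
\begin{gather*}
0\to H_x\to H'_x\to g_x\Z/m\Z\to0,\\
0\to\bigoplus_{y\in C(x)}H_y\to H'_x\to L_x\Z/m\Z\to0.
\end{gather*}
Hence $|H_x|=(g_x/L_x)\prod_y|H_y|$. By induction $|H_r|=\prod_x g_x/L_x$, and Lemma~\ref{modm} completes the proof.
\end{proof}

Grouping each vertex with its siblings, we can restate the theorem as
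\begin{equation}\label{regroup}
|K/mK|=g_r\prod_{x\in U}\frac{\prod_{y\in C(x)}g_y}{\lcm\{g_y\mid y\in C(x)\}}.
\end{equation}

Now suppose that $\Delta$ is positive definite. Define integers, independent of $m$, by
\[ R_x=\lcm\{Q_y\mid y\in C(x)\},\qquad Q_x=d_xR_x-\sum_{y\in C(x)}R_yR_x/Q_y. \]
They are positive, because $Q_x/R_x=d_x-\sum_yR_y/Q_y$ is the pivot at $x$ in Gaussian elimination.

\begin{theorem}\label{split}
If the prime $p$ divides none of the numbers $\gcd(Q_x,R_x)$, then $K$ has the same Sylow $p$-subgroup as
\[ K'=\Z_{Q_r}\oplus\bigoplus_{x\in U}\Big(\bigoplus_{y\in C(x)}\Z_{Q_y}\Big)\Big/\langle(1,\ldots,1)\rangle. \]
\end{theorem}

\begin{proof}
Taking $v_y=R_yR_x/Q_y$ in (\ref{glue}) shows by induction that, for every $m$ and $x$,
\begin{equation}\label{exactvector} (R_x,Q_x)\in\Lambda_x. \end{equation}
Let $m=p^t$. If $(R_x,Q_x)$ is nonzero modulo $p$, then the sublattice $\Z(R_x,Q_x)+m\Z^2$ of $\Lambda_x$ has index $m$ in $\Z^2$, so it equals $\Lambda_x$. Thus
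\begin{equation}\label{coprime} g_x=\gcd(Q_x,p^t)\qquad\text{whenever }p\nmid\gcd(Q_x,R_x). \end{equation}
The element $(1,\ldots,1)$ of $\bigoplus_y\Z_{g_y}$ has order $L_x$, so $|K'/mK'|$ equals the right side of (\ref{regroup}). This holds for all $t$, and the result follows from Lemma~\ref{modm}.
\end{proof}

\section{Spherically Symmetric Trees}

Let $T=T(a_1,\ldots,a_n)$ and $K=SP(\bar T)$, and take $m=p^t$ with $t\geq0$. The objects of section~3 now depend only on the level of a vertex, provided we make the same choices throughout each level. We index them by levels, and write $g_k(p^t)$ when the modulus matters. Thus $d_k=a_k+1$, and $(R_k,Q_k)=(q_{k-1},q_k)$ by (\ref{qrec}). Set
\[ \Lambda_0=m\Z\times\Z,\qquad c_0=0,\qquad g_0=1. \]
Then $L_k=g_{k-1}$ and $B_k=d_kg_{k-1}-a_kc_{k-1}$ for all $k\geq1$, and Theorem~\ref{general} becomes
\begin{equation}\label{levels} |K/mK|=\prod_{k=1}^ng_k^{\mu_k}. \end{equation}

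Let $M_k(v,w)=(w,\,d_kw-a_kv)$. This map sends the basis $(c_{k-1},g_{k-1})$, $(m/g_{k-1},0)$ of $\Lambda_{k-1}$ to $(L_k,B_k)$, $(0,-a_km/L_k)$. Lemma~\ref{lattice} therefore gives
\begin{equation}\label{transfer}
\Lambda_k=M_k\Big(\Lambda_{k-1}+\frac1{a_k}\big(\Lambda_{k-1}\cap(\Q\times0)\big)\Big).
\end{equation}
We will show that in suitable coordinates, (\ref{transfer}) consists of $\nu(a_k)$ steps toward $q_{k-1}$.

Let $\OO$ be the ring of rationals with denominator prime to $p$. Write $[z,h]$ for the word formed by the first $h$ digits of $z$, and attach to it the $\OO$-lattice
\[ \Gamma([z,h])=\OO(z,1)+\OO(p^h,0)\subset\Q^2. \]
Let $\lambda_q(\omega)$ be the length of the longest common prefix of $q$ and the word $\omega$, so that $\lambda_q([z,h])=\min(\nu(q-z),h)$. Let $W_q$ be the line $\Q(q,1)$.

\begin{lemma}\label{step}
For any word $\omega$,
\[ \Gamma(\omega)+p^{-1}\big(\Gamma(\omega)\cap W_q\big)=
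\begin{cases} p^{-1}\Gamma(\sigma_q\omega), & \text{if $\omega$ is a prefix of $q$},\\
\Gamma(\sigma_q\omega), & \text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
If $\omega=[q,h]$, the intersection is $\OO(q,1)$, and the left side is
\[ p^{-1}\OO(q,1)+\OO(p^h,0)=p^{-1}\Gamma([q,h+1]). \]
Otherwise $\omega=[z,h]$ with $i=\nu(q-z)<h$, and the intersection is $p^{h-i}\OO(q,1)$. The new generator $p^{h-i-1}(q,1)$ is congruent modulo $\OO(z,1)$ to $(p^{h-i-1}(q-z),0)$. This is a unit multiple of $(p^{h-1},0)$, so the left side is $\Gamma([z,h-1])$.
\end{proof}

Put $\beta_q(\omega)=2\lambda_q(\omega)-|\omega|$, where $|\omega|$ is the length. A step toward $q$ always increases $\beta_q$ by one. So $\beta_q(\text{head})-\beta_q(\text{tail})$ is $1$ for an arrow that points at $q$, and $-1$ for any other arrow. In particular, steps toward $q$ do not change whether an arrow points at $q$.

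\begin{proof}[Proof of Theorem~\ref{main}]
For $0\leq k\leq n$ define an invertible linear map of $\Q^2$ by
\[ \Phi_k(\xi,\eta)=(q_{k-1}\eta-\xi,\ q_k\eta-\xi), \]
and let $\Gamma_k=\Phi_k^{-1}(\OO\Lambda_k)$. Then $\Gamma_0=p^t\OO\times\OO=\Gamma(0^t)$. By (\ref{qrec}) we have $\Phi_k=M_k\Phi_{k-1}$. Moreover $\Phi_{k-1}^{-1}(\Q\times0)=W_{q_{k-1}}$, so (\ref{transfer}) reads
\[ \Gamma_k=\Gamma_{k-1}+p^{-\nu(a_k)}\big(\Gamma_{k-1}\cap W_{q_{k-1}}\big). \]
For a line $W$, the operation $\Gamma\mapsto\Gamma+p^{-1}(\Gamma\cap W)$ commutes with scalars, and it multiplies $\Gamma\cap W$ by $p^{-1}$. Hence $\Gamma_k$ is obtained from $\Gamma_{k-1}$ by $\nu(a_k)$ such operations. Define words
\[ \omega_0(t)=0^t,\qquad \omega_k(t)=\sigma_{q_{k-1}}^{\,\nu(a_k)}\omega_{k-1}(t), \]
so that $A_k(t)=(\omega_k(t-1),\omega_k(t))$. By Lemma~\ref{step},
\[ \Gamma_k=p^{-j}\,\Gamma(\omega_k(t)), \]
where $j$ is the number of steps from $0^t$ to $\omega_k(t)$ that append a digit. The other $\nu(P_k)-j$ steps delete a digit, so
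\begin{equation}\label{appended} 2j=|\omega_k(t)|-t+\nu(P_k). \end{equation}

The functional $q_k\eta-\xi$ maps $\Gamma_k$ onto $g_k\OO$, by Lemma~\ref{lattice}. It maps $\Gamma(\omega)$ onto $p^{\lambda_{q_k}(\omega)}\OO$. Therefore
\[ \nu(g_k(p^t))=\lambda_{q_k}(\omega_k(t))-j=\tfrac12\big(t-\nu(P_k)+\beta_{q_k}(\omega_k(t))\big). \]
In passing from $t-1$ to $t$, the right side increases by one if $A_k(t)$ points at $q_k$, and is unchanged otherwise. Since $g_k(1)=1$, we obtain
\begin{equation}\label{gS} \nu(g_k(p^t))=\#\big(S_k\cap[1,t]\big). \end{equation}
The formula for $\rho(p^t)$ now follows from (\ref{levels}) and Lemma~\ref{modm}.

Summing that formula over $t$ and using Lemma~\ref{count} gives $\sum_k\mu_k\,\#S_k=\sum_k\mu_k\,\nu(q_k)$. The set $S_k$ depends only on $a_1,\ldots,a_k$, and $\mu_n=1$. So $\#S_n=\nu(q_n)$ by induction on $n$.
\end{proof}

We can now say exactly how far Levine's formula extends.

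\begin{prop}\label{criterion}
Suppose all $a_k\geq2$. Then (\ref{naive}) holds if and only if $\gcd(q_{k-1},q_k)=1$ for $1\leq k\leq n$.
\end{prop}

\begin{proof}
The condition is sufficient by Theorem~\ref{split}. If it fails, choose a prime $p$ dividing some $\gcd(q_{k-1},q_k)$, and take the least such $k$; necessarily $k\geq2$. By (\ref{coprime}) we have $g_{k-1}(p)=p$, so $g_k(p)=1$ by (\ref{recursion}). Thus $1\notin S_k$, although $p\mid q_k$. On the other hand $1\in S_i$ implies $p\mid q_i$, because $\#S_i=\nu(q_i)$. So $\rho(p)$ falls short of the value given by (\ref{naive}) by at least $\mu_k>0$.
\end{proof}

In what follows, $(s,s']$ denotes the set of integers $t$ with $s<t\leq s'$.

\begin{lemma}\label{shift}
Let $k\geq2$ and $s=\nu(q_{k-1})$.
\begin{enumerate}
\item[(i)] If $g_{k-1}(p^t)=p^s$, then $g_k(p^t)=\gcd(Q_k,p^{t-s})$.
\item[(ii)] If $S_{k-1}=(0,s]$, then $S_k=(s,\,s+\nu(Q_k)]$.
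\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the lattice $\Lambda_k$ is spanned by $(p^s,B_k)$ and $(0,p^{t-s})$. By (\ref{exactvector}) it contains $(q_{k-1},Q_k)$, so $Q_k\equiv(q_{k-1}/p^s)B_k\pmod{p^{t-s}}$. As $q_{k-1}/p^s$ is prime to $p$, the claim follows. In (ii), for $t\leq s$ we have $L_k=p^t$ and hence $g_k=1$, while for $t\geq s$ part (i) applies. Now use (\ref{gS}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biregular}]
We claim that for every prime $p$,
\begin{equation}\label{oddlevels} S_k=(0,\nu(q_k)]\qquad\text{for odd }k. \end{equation}
If $p$ divides both $q_{k-1}$ and $q_k$ for some $k\geq1$, then $p\mid P_k$, so $p\mid ab$ and $q_k\equiv1+a\pmod p$. This forces $p\mid\gcd(a+1,b)$. For all other primes, (\ref{coprime}) gives $S_k=(0,\nu(q_k)]$ on every level.

Suppose then that $p\mid\gcd(a+1,b)$, and let $s=\nu(a+1)$. Since
\[ q_{2j+1}=(1+a)\big(1+ab+\cdots+(ab)^j\big), \]
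we have $\#S_k=\nu(q_k)=s$ for odd $k$. Take $m=p^s$, so that $g_1=m$. If $k$ is odd and $g_k=m$, then $\Lambda_{k+1}=m\Z\times\Z=\Lambda_0$ by Lemma~\ref{lattice}. Hence $\Lambda_{k+2}=\Lambda_1$ by (\ref{transfer}), and $g_{k+2}=m$. So $g_k(p^s)=p^s$ for all odd $k$, and (\ref{oddlevels}) follows from (\ref{gS}).

By Lemma~\ref{shift}(ii), $S_{k+1}=(\nu(q_k),\nu(q_kq_{k+1})]$ for odd $k<n$. Thus levels $k$ and $k+1$ together contribute $\mu_k$ to $\rho(p^t)$ if $p^t\mid q_k$. They contribute $\mu_{k+1}$ if $p^t$ divides $q_kq_{k+1}$ but not $q_k$, and nothing otherwise. The $k$-th term of (\ref{biformula}) makes the same contribution. If $n$ is odd, level $n$ matches the last term $\Z_{q_n}$.
\end{proof}

In the next proof, each pair of levels folds the path $t\mapsto\omega_k(t)$ in half.

\begin{proof}[Proof of Theorem~\ref{exponential}]
For $0\leq j\leq J$ write $e_j=2^{J-j}$ and $E_j=\nu(P_{2j})=e_1+\cdots+e_j$, and let $\theta_j(t)$ be the distance from $t$ to the nearest multiple of $2e_j$. We claim that
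\begin{equation}\label{fold} \omega_{2j}(t)=[\,q_{2j-1},\,E_j+\theta_j(t)\,],\qquad 0\leq t\leq2^J. \end{equation}
For $j=0$ this says $\omega_0(t)=0^t$. Assume it for $j-1$, and put $h=\theta_{j-1}(t)\leq2e_j$. Since $p\nmid a_{2j-1}$, we have $\omega_{2j-1}(t)=[q_{2j-3},E_{j-1}+h]$. The difference
\[ q_{2j-1}-q_{2j-3}=P_{2j-2}(1+a_{2j-1}) \]
has valuation exactly $E_j$. If $h\leq e_j$, the $e_j$ steps toward $q_{2j-1}$ therefore all append digits. If $h>e_j$, they delete $h-e_j$ digits and then append $2e_j-h$. In both cases the result is the prefix of $q_{2j-1}$ of length $E_j+\min(h,2e_j-h)=E_j+\theta_j(t)$. This proves (\ref{fold}).

For $1\leq t\leq2^J$, write $t-1=\sum_{j=1}^J\epsilon_je_j$ in binary. By (\ref{fold}), the head of $A_{2j}(t)$ is longer than its tail exactly when $\epsilon_j=0$. Both words are prefixes of $q_{2j-1}$, so this is exactly when $A_{2j}(t)$, and hence $A_{2j-1}(t)$, points at $q_{2j-1}$. Since $\nu(q_{2j}-q_{2j-1})=E_j$, the longer word is not a prefix of $q_{2j}$. So $A_{2j}(t)$ points at $q_{2j}$ exactly when $\epsilon_j=1$. Theorem~\ref{main} gives
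\[ \rho(p^t)=\sum_{j=1}^J\mu_{2j-1+\epsilon_j}>0. \]
If $t<t'\leq2^J$, and $j$ is the least index at which the binary digits of $t-1$ and $t'-1$ differ, then
\[ \rho(p^t)-\rho(p^{t'})\geq\mu_{2j-1}-\sum_{k\geq2j}\mu_k=(a_{2j}-2)N_{2j}>0. \]
So any cyclic decomposition has a summand whose order has valuation exactly $t$ for each $1\leq t<2^J$, and another whose order has valuation at least $2^J$.
\end{proof}

\section{Balls in Regular and Biregular Trees}

In Toumpakari's setting the root is not joined to the sink. Let $n\geq2$, and let $T^\circ$ be $\bar T$ with that edge deleted.

\begin{prop}\label{noedge}
The formula for $\rho(p^t)$ in Theorem~\ref{main} holds for $SP(T^\circ)$, as do (\ref{gS}) and Lemma~\ref{shift}, if $S_n$ is redefined as the set of $t$ for which the head of $A_n(t)$ is shorter than its tail. In this case $Q_n=P_n$.
\end{prop}

\begin{proof}
The only change is that $d_n=a_n$, so $Q_n=a_n(q_{n-1}-q_{n-2})=P_n$. In the proof of Theorem~\ref{main}, define $\Phi_n=M_n\Phi_{n-1}$ using the new $M_n$. The lattice $\Gamma_n$ is unchanged, and the second coordinate of $\Phi_n$ becomes $P_n\eta$. By (\ref{appended}),
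\[ \nu(g_n(p^t))=\nu(P_n)-j=\tfrac12\big(t+\nu(P_n)-|\omega_n(t)|\big). \]
This gives (\ref{gS}), and the other assertions follow from it as before.
\end{proof}

A ball of radius $n$ in the biregular tree of degrees $a+1,b+1\geq3$ is a tree $T(a_1,\ldots,a_{n-1},d)$, where $a_1,\ldots,a_{n-1}$ alternate $a,b,a,\ldots$ as before. Its center has degree $d=b+1$ if $n$ is even, and $d=a+1$ if $n$ is odd. We compute the $\mu_k$ from this sequence, and write $P=P_{n-1}$.

\begin{theorem}\label{ball}
For such a ball, $SP(T^\circ)$ is obtained from the right side of (\ref{biformula}) as follows. If $n$ is even, replace $q_n$ by $dP$. If $n$ is odd, replace the last summand $\Z_{q_n}$ by $\Z_d$, and replace one summand $\Z_{q_{n-2}q_{n-1}}$ by $\Z_{q_{n-2}q_{n-1}P}$.
\end{theorem}

\begin{proof}
The sets $S_1,\ldots,S_{n-1}$ were found in the proof of Theorem~\ref{biregular}. Let $e=\nu(q_{n-1})$. If $n$ is even, or if $p\nmid\gcd(a+1,b)$, then $S_{n-1}=(0,e]$, and Lemma~\ref{shift}(ii) gives
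\begin{equation}\label{toplevel} S_n=(e,\,e+\nu(dP)]. \end{equation}
This settles the case of even $n$.

Let $n$ be odd and $p\nmid\gcd(a+1,b)$. By (\ref{toplevel}), it suffices to check that
\[ \Z_{q_{n-2}}\oplus\Z_{q_{n-1}dP}\qquad\text{and}\qquad\Z_d\oplus\Z_{q_{n-2}q_{n-1}P} \]
have the same $p$-part. If $p\nmid q_{n-2}$, this holds because $d=a+1$ divides $q_{n-2}$. If $p\mid q_{n-2}$, it holds because $p$ divides neither $q_{n-1}$ nor $P=q_{n-1}-q_{n-2}$.

Finally, let $n$ be odd and $p\mid\gcd(a+1,b)$. With $s=\nu(d)$ we have $S_{n-2}=(0,s]$ and $S_{n-1}=(s,s+e]$. For $t\leq s$ we have $\Lambda_{n-1}=\Lambda_0$, so $g_n=\gcd(d,p^t)=p^t$. For $t\geq s+e$, Lemma~\ref{shift}(i) gives $g_n=\gcd(dP,p^{t-e})$, which equals $p^s$ at $t=s+e$. By (\ref{gS}),
\[ S_n=(0,s]\cup(s+e,\,s+e+\nu(P)]. \]
The first interval accounts for $\Z_d$. The second accounts for enlarging one summand $\Z_{q_{n-2}q_{n-1}}$ by the factor $P$.
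\end{proof}

When $a=b$, equation (\ref{toplevel}) holds for all $n$ and $p$. So for the ball of radius $n$ in the regular tree of degree $d=a+1$,
\[ SP(T^\circ)\simeq\Z_{da^{n-1}q_{n-1}}\oplus\Z_{q_{n-1}}^{a-1}\oplus\bigoplus_{k=1}^{n-2}\Z_{q_k}^{d(a-1)a^{n-2-k}}. \]
The $p$-part of this formula is due to Toumpakari \cite[Theorem~2.8]{Toumpakari} when $p\mid d-1$, and follows from \cite[section~5]{Levine} when $p\nmid d(d-1)$. The formula also covers the primes dividing $d$.

\section{Answer to a Question of Reiner and Smith}

The \emph{cone} over a tree $T$ is formed by joining every vertex of $T$ to a new sink. If $T$ has $\ell\geq2$ leaves, Reiner and Smith \cite{RS} proved that the sandpile group of the cone is generated by $\ell-1$ elements. They asked which trees require this many \cite[Question~2.1]{RS}. Paths do, so we assume $\ell\geq3$. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers.

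\begin{theorem}\label{cone}
Let $T$ be a tree with $\ell\geq3$ leaves, and let $K$ be the sandpile group of its cone. Let $\kappa$ be the largest odd integer dividing $\dist(u,v)+1$ for all pairs of distinct leaves $u,v$. Then $\Z_m^{\ell-1}$ is a quotient of $K$ if and only if $m\mid F_\kappa$. In particular, $K$ requires $\ell-1$ generators if and only if $\kappa>1$.
\end{theorem}

The condition $\kappa>1$ also appears in work of Gupta, Lather and Balaji \cite{GLB}, where it characterizes the trees with a real Laplacian eigenvalue of multiplicity $\ell-1$.

\begin{proof}
Take $U=T$, rooted at a leaf $r$, with $d_x=\deg_T(x)+1$. A \emph{branch vertex} is one with at least two children. Call $x$ \emph{marked} if it is the root or a child of a branch vertex. In (\ref{regroup}), only branch vertices contribute to the product. Checking one prime at a time, the factor at a branch vertex $x$ divides $m^{|C(x)|-1}$, with equality exactly when $g_y=m$ for all $y\in C(x)$. These exponents sum to $\ell-2$. Hence
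\[ |K/mK|\leq m^{\ell-1}, \]
with equality if and only if $g_x=m$ for every marked $x$. Taking $m$ prime recovers the bound of $\ell-1$ generators. So equality holds exactly when $\Z_m^{\ell-1}$ is a quotient of $K$.

For a marked vertex $x$, consider the maximal descending path of non-branch vertices starting at $x$; it is empty if $x$ is a branch vertex. Let $D_x$ be the principal minor of $\Delta$ on this path, with the empty minor equal to $1$. We claim that if $g_y=m$ for all marked proper descendants $y$ of $x$, then $g_x=\gcd(D_x,m)$.

Indeed, any branch vertex $z\in U_x$ then has $L_z=m$, so $\Lambda_z=\Z(0,1)+m\Z^2$. For $y$ on the path, (\ref{glue}) shows that $\Lambda_y$ is obtained by applying the unimodular map $(v,w)\mapsto(w,d_yw-v)$ to the lattice of its child, or to $\Z(0,1)+m\Z^2$ if it has no child. This is the recurrence for tridiagonal determinants. So $\Lambda_x$ is generated by $m\Z^2$ and a vector with second coordinate $D_x$, which proves the claim. By induction toward the root, $|K/mK|=m^{\ell-1}$ if and only if $m\mid D_x$ for all marked $x$.

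The marked vertices correspond to the \emph{segments} of $T$, the paths into which the branch vertices cut it. For a segment with $j$ edges joining a leaf to a branch vertex, the minor has size $j$ and diagonal $2,3,\ldots,3$, so it equals $F_{2j+1}$. For a segment with $j$ edges joining two branch vertices, the minor has size $j-1$ and diagonal $3,\ldots,3$, so it equals $F_{2j}$. Call $2j+1$, respectively $2j$, the \emph{index} of the segment. Since $\gcd(F_i,F_{i'})=F_{\gcd(i,i')}$, the gcd of the $D_x$ is $F_{\kappa'}$, where $\kappa'$ is the gcd of the indices. Note that $\kappa'$ is odd.

It remains to show that $\kappa'=\kappa$. The indices along the path between leaves $u$ and $v$ sum to $2(\dist(u,v)+1)$, so $\kappa'\mid\kappa$. Conversely, given a leaf $u$ and a branch vertex $x$, choose leaves $v,w$ so that $u,v,w$ lie in different components of $T-x$. Then
\[ 2\dist(u,x)+1=(\dist(u,v)+1)+(\dist(u,w)+1)-(\dist(v,w)+1) \]
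is divisible by $\kappa$. Every index is a number of this form or a difference of two such numbers, so $\kappa\mid\kappa'$.
\end{proof}

\end{document}
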